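\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Mbar}{\overline M}
\newcommand{\dm}{\partial M}
\newcommand{\gbar}{\overline g}
\newcommand{\hb}{\overline h}
\newcommand{\ghat}{\widehat g}
\newcommand{\hhat}{\widehat h}
\newcommand{\Rm}{\mathring{Rm}}
\newcommand{\DeltaL}{\Delta_{\mathrm L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Maximum Principle and Einstein Metrics]
{The Maximum Principle and Einstein Metrics on Conformally Compact Manifolds}
\author{Claude}
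\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's theorem that every conformal structure near
the conformal infinity of a nondegenerate conformally compact Einstein metric
bounds an Einstein metric, with no loss of H\"older regularity at the boundary.
The proof uses no Green kernel, no parametrix, and no approximate solutions of
the nonlinear equation. Its main point is that a single horizontal difference
in hyperbolic space brings every weight that is needed within reach of the
maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e ball links the conformal geometry of the sphere to an Einstein
metric in one higher dimension. Fefferman and Graham \cite{FG} extended this
link to arbitrary conformal manifolds by means of formal power series. Graham
and Lee \cite{GL} then produced actual Einstein metrics on the ball for all
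conformal structures near the round one, and Biquard \cite{Biquard} and Lee
\cite{Lee} independently replaced the ball by any nondegenerate conformally
compact Einstein manifold. In Lee's version the new metric is as regular at the
boundary as the data, in every H\"older class $C^{l,\beta}$ with
$2\le l\le n-1$. The purpose of this paper is to give a short proof of that
version.

We begin with the definitions. Let $M$ be the interior of a smooth, compact,
connected $(n+1)$-manifold $\Mbar$ with nonempty boundary, and let $\rho$ be a
smooth defining function for $\dm$. A metric $g$ on $M$ is \emph{conformally
compact of class $C^{l,\beta}$} if $\gbar=\rho^2g$ extends to a $C^{l,\beta}$
metric on $\Mbar$. Its \emph{conformal infinity} is the conformal class of
$\gbar|_{T\dm}$. Einstein metrics are normalized by $Rc=-ng$. For such a metric
the Lichnerowicz Laplacian on symmetric $2$-tensors satisfies
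\[
P:=\DeltaL+2n=\nabla^*\nabla-2\Rm,\qquad \Rm(u)_{ij}=R_{ikjl}u^{kl},
\]
where $R_{ijij}$ is a sectional curvature in an orthonormal frame. We call the
metric \emph{nondegenerate} if $P$ has trivial $L^2$ kernel on trace-free
tensors. The \emph{Yamabe invariant} of a conformal class is the infimum of the
total scalar curvatures of its metrics of volume one.

\begin{bigtheorem}[{Lee \cite[Theorem A]{Lee}}]\label{thm:A}
Suppose $n\ge3$, $2\le l\le n-1$, and $0<\beta<1$. Let $h$ be an Einstein
metric on $M$, conformally compact of class $C^{l,\beta}$, and put
$\hhat=\rho^2h|_{T\dm}$. If $h$ is nondegenerate, there is $\eps>0$ such that
for each $C^{l,\beta}$ metric $\ghat$ on $\dm$ with
$\|\ghat-\hhat\|_{C^{l,\beta}}<\eps$, the class $[\ghat]$ is the conformal
infinity of an Einstein metric on $M$ that is conformally compact of class
$C^{l,\beta}$. Each of the following conditions implies that $h$ is
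nondegenerate:
\begin{enumerate}
\item\label{A:neg} The sectional curvatures of $h$ are at most $0$.
\item\label{A:yam} The sectional curvatures of $h$ are at most
$(n^2-8n)/(8n-8)$, and $[\hhat]$ has nonnegative Yamabe invariant.
\end{enumerate}
\end{bigtheorem}

The analytic difficulty is to invert $P$ on tensors of size $\rho^{l+\beta}$,
where $l+\beta$ may be arbitrarily close to $n$. The maximum principle, used
as in \cite{GL}, reaches only the weights $\rho^\mu$ with $\mu(n-\mu)>2$. Lee
gets past this limit by estimating the Green kernel of hyperbolic space and
patching copies of it into a parametrix. Biquard's method is similar, and the
result also follows from Mazzeo's edge calculus \cite{Mazzeo}. Later work such
as \cite{MP,BL,GS} quotes the resulting isomorphism theorem. We will prove the
part of it that is needed by a direct argument. It is convenient to write
tensors as $u=\rho^{-2}k$ and to put
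\[
Lk=\rho^2P(\rho^{-2}k),
\]
with $P$ the operator of $h$. The spaces $C^{m,\beta}_s$ below consist of
tensors $k$ of size $\rho^s$; they are defined in Section \ref{sec:spaces}.

\begin{bigtheorem}\label{thm:B}
Let $h$ be as in Theorem \ref{thm:A} and nondegenerate. For $2<s<n$, the map
$L\colon C^{l,\beta}_s\to C^{l-2,\beta}_s$ is an isomorphism.
\end{bigtheorem}

Here is the idea. If $2<s<n$, then $\mu=s-1$ satisfies
\begin{equation}\label{eq:key}
1<\mu<n-1,\qquad\text{and therefore}\qquad \mu(n-\mu)>n-1\ge2 .
\end{equation}
So the maximum principle solves $Lk=f$ with the loss of one power of $\rho$.
If that power were really lost, rescaling would produce a nonzero solution on
the hyperbolic upper half-space growing at most like $y^{\mu}+y^{\mu+1}$. The
difference between this solution and any horizontal translate is $O(y^\mu)$,
so it vanishes, again by the maximum principle. The solution therefore depends
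only on $y$, and an ordinary differential equation shows that it is zero.

The second simplification is to apply the implicit function theorem to the
compactified metric itself, in ordinary H\"older spaces on $\Mbar$. The
recursive construction of approximate Einstein metrics in \cite{GL,Lee} is then
unnecessary, and only a linear statement remains. Consider the spaces of
symmetric $2$-tensors
\begin{align*}
X&=\{k\in C^{l,\beta}(\Mbar):k=0\text{ at every point of }\dm\},\\
Y&=\rho\,C^{l-1,\beta}(\Mbar)+\rho^2C^{l-2,\beta}(\Mbar).
\end{align*}

\begin{bigtheorem}\label{thm:C}
Let $h$ be as in Theorem \ref{thm:A} and nondegenerate. Then
$L\colon X\to Y$ is an isomorphism.
\end{bigtheorem}

Many of the ingredients are old. The barriers $\rho^\mu$ and the indicial roots
are from \cite{GL}, and our proof of Theorem \ref{thm:C} is a linear form of the
recursion in \cite{GL,Lee}. The rescaled charts are Lee's, the gauge is
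Biquard's, and the extension lemma is of the kind used by Andersson and
Chru\'sciel \cite{AC}. Blow-up arguments for $P$ appear in the gluing work of
Mazzeo and Pacard \cite{MP}. Tangential differences are a classical device,
and Han and Xie \cite{HX} combine them with the maximum principle for scalar
uniformly degenerate equations. The treatment of conditions \eqref{A:neg} and
\eqref{A:yam} follows \cite{Koiso,Lee,Wang}. To our knowledge, what is new is
the use of \eqref{eq:key} to prove the Liouville theorem (Proposition
\ref{prop:liouville}) and Theorem \ref{thm:B}, together with the reduction of
Theorem \ref{thm:A} to Theorem \ref{thm:C}. Lee also proves a Fredholm theorem
for general geometric operators, which we neither use nor reprove.

We take from the literature only general facts: Schauder theory on compact
domains, the implicit function theorem, and standard curvature identities.
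For conditions \eqref{A:neg} and \eqref{A:yam} we also use the analyticity of
Einstein metrics and Laplacian comparison.

Sections \ref{sec:mobius} and \ref{sec:spaces} set up coordinates and function
spaces. Section \ref{sec:model} contains the Liouville theorem, and Section
\ref{sec:iso} the proof of Theorem \ref{thm:B}. In Section \ref{sec:einstein} we
prove Theorem \ref{thm:C} and construct the Einstein metrics. Section
\ref{sec:curv} deals with the two curvature conditions.

\section{M\"obius Coordinates}\label{sec:mobius}

From now on $n,l,\beta$, and $h$ are as in Theorem \ref{thm:A}, and
$\hb=\rho^2h$. On functions, $\Delta=\nabla^*\nabla$ is the nonnegative
Laplacian. For $u=\rho^{-2}k$ we write $|k|=|k|_{\hb}=|u|_h$.

Fix a smooth collar of $\dm$ whose second coordinate is $\rho$. Cover $\dm$ by
finitely many product charts $(x,y)=(x^1,\dots,x^n,\rho)$, each extending to a
slightly larger one. In these \emph{background coordinates} we identify a
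symmetric $2$-tensor with its matrix of components.

Let $\Hyp=\{(x,y):y>0\}$, with the hyperbolic metric
$\breve g=y^{-2}(dx^2+dy^2)$. The \emph{M\"obius chart} centered at a point
$z=(x_0,y_0)$ of $M$ is
\[
\Phi_z(x,y)=(x_0+y_0x,\;y_0y).
\]
Any given compact subset of $\Hyp$ lies in its domain once $y_0$ is small.
For a metric $g$ on a subset of $\Hyp$, put
$L_gk=y^2(\nabla^*\nabla-2\Rm)(y^{-2}k)$, and let $\breve L=L_{\breve g}$. Since
$\Phi_z^*(\rho^{-2}k)=y^{-2}(k\circ\Phi_z)$, we have
\begin{equation}\label{eq:natural}
(Lk)\circ\Phi_z=L_{\Phi_z^*h}(k\circ\Phi_z).
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $p\in\dm$. Then $|d\rho|_{\hb}=1$ at $p$, and after a linear change of the
background coordinates that preserves $y$, the matrix $\hb(p)$ is the identity.
In such coordinates, as $z\to p$, we have $\Phi_z^*h\to\breve g$ in
$C^{l,\beta}$ on compact subsets of $\Hyp$, and the coefficients of
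$L_{\Phi_z^*h}$ converge there to those of $\breve L$ in $C^{l-2,\beta}$.
\end{lemma}

\begin{proof}
Each derivative of $\hb\circ\Phi_z$ carries a factor $y_0$. Hence
$\Phi_z^*h=y^{-2}(\hb\circ\Phi_z)$ converges to $y^{-2}\hb(p)$ in $C^{l,\beta}$
on compact sets. The limit has constant curvature $-|d\rho|^2_{\hb}(p)$ and
Ricci curvature $-n$, so $|d\rho|_{\hb}(p)=1$. Complete $dy$ to an orthonormal
coframe at $p$ to obtain the coordinates. The last assertion holds because the
coefficients of $L_g$ involve at most two derivatives of $g$.
\end{proof}

We call these coordinates \emph{adapted to $p$}. The lemma shows in particular
that the sectional curvatures of $h$ tend to $-1$ at $\dm$.

\section{Function Spaces}\label{sec:spaces}

In this section we define the weighted spaces and relate them to $X$ and $Y$.
Let $U\subset\Hyp$ be the Euclidean ball of radius $1/2$ about $(0,1)$. For
$\mu\in\R$ and an integer $m\ge0$, let $C^{m,\beta}_\mu$ be the Banach space of
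symmetric $2$-tensors $k$ on $M$ with finite norm
\[
\|k\|_{m,\mu}=\sup_{\rho(z)<c_0}\rho(z)^{-\mu}\|k\circ\Phi_z\|_{C^{m,\beta}(U)}
+\|k\|_{C^{m,\beta}(\{\rho\ge c_0/2\})},
\]
where $c_0$ is small and fixed. By \eqref{eq:natural} and Lemma
\ref{lem:freeze}, $L$ is uniformly elliptic in M\"obius charts, with scalar
principal part and with coefficients uniformly bounded in $C^{l-2,\beta}$. Thus
for $0\le m\le l-2$ it maps $C^{m+2,\beta}_\mu$ boundedly to $C^{m,\beta}_\mu$.
Interior Schauder theory \cite[Chapter 6]{GT} gives, for every $C^2$ tensor $k$,
\begin{equation}\label{eq:schauder}
\|k\|_{m+2,\mu}\le C\big(\|Lk\|_{m,\mu}+\sup\rho^{-\mu}|k|\big).
\end{equation}
The same holds for $L+\chi$ when $\chi\in C_c^\infty(M)$.

\begin{lemma}\label{lem:flat}
A tensor belongs to $C^{m,\beta}_{m+\beta}$ if and only if it belongs to
$C^{m,\beta}(\Mbar)$ and its derivatives of order at most $m$ vanish on $\dm$.
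\end{lemma}

\begin{proof}
Membership in $C^{m,\beta}_{m+\beta}$ means that
$\partial^jk=O(y^{m+\beta-j})$ for $j\le m$ and that the $\beta$-H\"older
seminorms of $\partial^mk$ on the balls $\Phi_z(U)$ are uniformly bounded.
So the ``if'' part is Taylor's theorem. For the converse, take points $z,z'$
with heights $y\ge y'$. If $|z-z'|<y/2$, both lie in $\Phi_z(U)$. Otherwise
$|\partial^mk(z)-\partial^mk(z')|\le Cy^\beta\le C'|z-z'|^\beta$.
\end{proof}

The next lemma applies both to functions and to symmetric $2$-tensors on
$\Mbar$. Boundary values of the latter are sections of $\Sigma^2\Mbar|_{\dm}$.

\begin{lemma}\label{lem:ext}
For integers $0\le j\le m$ there is a bounded linear map
$E_j\colon C^{m-j,\beta}(\dm)\to C^{m,\beta}(\Mbar)$ such that $E_j\psi$ is
smooth in $M$ and $\rho^{-j}E_j\psi$ extends continuously to $\Mbar$ with
boundary value $\psi$.
\end{lemma}

\begin{proof}
Using a partition of unity and cutoff functions, we may assume that $\psi$ is
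a compactly supported function on $\R^n$. Choose $\varphi\in C_c^\infty(\R^n)$
with integral $1$, and put
\[
E_j\psi=y^j\int\psi(x+y\xi)\varphi(\xi)\,d\xi
=y^{j-n}\int\psi(x')\,\varphi\Big(\frac{x'-x}{y}\Big)dx'.
\]
The second formula shows that $E_j\psi$ is smooth for $y>0$, and that each
first derivative has the same form, with $j-1$ in place of $j$ and another
function in $C^\infty_c$ in place of $\varphi$. By the first formula, the
derivatives of order $j$ are then of class $C^{m-j,\beta}$ up to $y=0$.
\end{proof}

We give $Y$ the usual Banach norm of a sum: $\|f\|_Y$ is the infimum of
$\|a\|_{C^{l-1,\beta}}+\|b\|_{C^{l-2,\beta}}$ over all decompositions
$f=\rho a+\rho^2b$. If a $C^{m,\beta}$ tensor $k$ vanishes on $\dm$ and $m\ge1$,
then $k/y=\int_0^1\partial_yk(x,ty)\,dt$ is of class $C^{m-1,\beta}$. In
particular, $X$ embeds continuously in $Y$.

For $1\le j\le l$, let $X_j\subset X$ and $Y_j\subset Y$ be the subspaces of
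tensors that are $O(\rho^j)$. Thus $X_1=X$ and $Y_1=Y$. Put also
\[
X_{l+1}=C^{l,\beta}_{l+\beta},\qquad Y_{l+1}=C^{l-2,\beta}_{l+\beta}.
\]
By Lemma \ref{lem:flat}, $X_{l+1}\subset X$.

\begin{lemma}\label{lem:leading}
For $1\le j\le l$, the formula $\sigma_jf=(\rho^{-j}f)|_{\dm}$ defines maps from
$X_j$ and from $Y_j$ to $C^{l-j,\beta}(\dm)$. Their kernels lie in $X_{j+1}$ and
$Y_{j+1}$, respectively, and the map on $X_j$ is surjective.
\end{lemma}

\begin{proof}
Suppose $b\in C^{m,\beta}(\Mbar)$ is $O(\rho^i)$, where $0\le i\le m$. By
Taylor's theorem, $\rho^{-i}b$ has boundary value
$\partial_y^ib/i!\in C^{m-i,\beta}(\dm)$. If this is zero, then all derivatives
of $b$ of order at most $i$ vanish on $\dm$. In that case $b=O(\rho^{i+1})$
if $i<m$, and $b\in C^{m,\beta}_{m+\beta}$ if $i=m$, by Lemma \ref{lem:flat}.
Together with Lemma \ref{lem:ext}, this proves the claims about $X_j$.

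For $f=\rho a+\rho^2b\in Y$ we have $\sigma_1f=a|_{\dm}\in C^{l-1,\beta}(\dm)$.
If this vanishes, then $f\in\rho^2C^{l-2,\beta}(\Mbar)$. This settles $j=1$.
For $j\ge2$ it shows that every $f\in Y_j$ is $\rho^2$ times a $C^{l-2,\beta}$
tensor, to which the first paragraph applies with $m=l-2$ and $i=j-2$.
\end{proof}

\section{Analysis on Hyperbolic Space}\label{sec:model}

Our goal in this section is a Liouville theorem for $\breve L$. We begin with
the form of the maximum principle that is used throughout the paper.

\begin{lemma}\label{lem:max}
Let $\mathcal P=\nabla^*\nabla+V$ act on tensor fields over a manifold with a
$C^2$ metric, where $V$ is a bundle endomorphism satisfying
$\langle Vu,u\rangle\ge v|u|^2$ for some function $v$. Suppose $w$ is a positive
$C^2$ function with $\Delta w+vw\ge cw$ for a constant $c>0$. If $u$ is $C^2$
and $|u|/w$ attains its supremum at an interior point, then
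\[
\sup|u|/w\le c^{-1}\sup|\mathcal Pu|/w .
\]
\end{lemma}

\begin{proof}
Suppose the supremum $N$ is positive and is attained at $q$. Then $|u|-Nw$ has
a maximum at $q$, so $\Delta|u|\ge N\Delta w$ there. Kato's inequality
$|d|u||\le|\nabla u|$ gives $|u|\Delta|u|\le\langle\nabla^*\nabla u,u\rangle$.
Hence, at $q$,
\[
|\mathcal Pu|\ge\Delta|u|+v|u|\ge N(\Delta w+vw)\ge cNw.\qedhere
\]
\end{proof}

On hyperbolic space,
\begin{equation}\label{eq:model}
\Rm(u)=u-(\Tr u)\breve g,\qquad \Delta y^\mu=\mu(n-\mu)y^\mu .
\end{equation}
In particular, the largest eigenvalue of $2\Rm$ is $2$. Next we compute
$\breve L$ on tensors that do not depend on $x$. Give the $y$ direction the
index $0$, and let Greek indices run from $1$ to $n$.

\begin{lemma}\label{lem:ode}
If $k$ depends only on $y$, then
\[
\breve Lk=-(y\partial_y)^2k+n\,y\partial_yk+Bk,
\]
where $B$ is the nonnegative self-adjoint operator on symmetric matrices given by
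\begin{equation}\label{eq:B}
\langle Bk,k\rangle=2n\,k_{00}^2+2(n+1)\sum_\alpha k_{0\alpha}^2
+2\Big(\sum_\alpha k_{\alpha\alpha}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix of $y^{-2}k$ in the orthonormal frame $e_0=y\partial_y$,
$e_\alpha=y\partial_\alpha$ is $k$. We have $\nabla_{e_0}e_i=0$ and
$\nabla_{e_\alpha}e_i=J_\alpha e_i$, where the skew matrix $J_\alpha$ sends
$e_\alpha$ to $e_0$, sends $e_0$ to $-e_\alpha$, and kills the other frame
vectors. So $\nabla_{e_\alpha}$ acts on matrices independent of $x$ by the
skew-adjoint operator $k\mapsto[J_\alpha,k]$. Since
$\sum_i\nabla_{e_i}e_i=ne_0$, \eqref{eq:model} gives the stated form of
$\breve L$, with $B$ self-adjoint and
\[
\langle Bk,k\rangle=\sum_\alpha\big|[J_\alpha,k]\big|^2-2|k|^2+2(\Tr k)^2.
\]
Write $a=k_{00}$, $b=(k_{0\alpha})$, $k'=(k_{\alpha\gamma})$, and $\tau=\Tr k'$.
The symmetric matrix $[J_\alpha,k]$ has entries $2b_\alpha$ at $(0,0)$,
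$-2b_\alpha$ at $(\alpha,\alpha)$, $k_{\alpha\gamma}-a\delta_{\alpha\gamma}$ at
$(0,\gamma)$, and $-b_\gamma$ at $(\alpha,\gamma)$ for $\gamma\ne\alpha$. Apart
from their transposes, its other entries are zero. Therefore
\[
\langle Bk,k\rangle=(2n+6)|b|^2+2|k'-aI|^2-2\big(a^2+2|b|^2+|k'|^2\big)
+2(a+\tau)^2,
\]
which simplifies to \eqref{eq:B}.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $1<\mu<n-1$. If $k$ is a $C^2$ solution of $\breve Lk=0$ on $\Hyp$ with
$|k|\le C(y^\mu+y^{\mu+1})$, then $k=0$.
\end{proposition}

\begin{proof}
The operator $\breve L$ is invariant under dilations and horizontal
translations, so interior estimates give $|\partial k|\le C(y^{\mu-1}+y^\mu)$.
Fix $\xi\in\R^n$ and put
\[
k_\xi(x,y)=k(x+\xi,y)-k(x,y).
\]
Then $\breve Lk_\xi=0$. Moreover $|k_\xi|\le C_\xi y^\mu$ on all of $\Hyp$:
for $y\le1$ use the bound on $k$, and for $y\ge1$ use the bound on $\partial k$.

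Let $r$ be the hyperbolic distance from $(0,1)$, and let
$w=y^\mu(\cosh r)^\eta$ with $\eta>0$. The smooth function $\log\cosh r$ has
bounded gradient and Laplacian, so
\[
\Delta w/w=\Delta\log w-|d\log w|^2=\mu(n-\mu)+O(\eta).
\]
By \eqref{eq:key}, for small $\eta$ we have $\Delta w-2w\ge cw$ with $c>0$.
Since $|k_\xi|/w$ tends to zero as $r\to\infty$, it attains its supremum, and
Lemma \ref{lem:max} with $v=-2$ gives $k_\xi=0$.

Thus $k$ depends only on $y$. By Lemma \ref{lem:ode}, its component along an
eigenvector of $B$ with eigenvalue $\lambda\ge0$ is
$c_-y^{\nu_-}+c_+y^{\nu_+}$, where $\nu_-\le0$ and $\nu_+\ge n$ are the roots of
$\nu(n-\nu)+\lambda=0$. Because $0<\mu<\mu+1<n$, the bound on $k$ forces
$c_-=0$ as $y\to0$, and then $c_+=0$ as $y\to\infty$.
\end{proof}

\section{Isomorphism Theorems}\label{sec:iso}

In this section $h$ is nondegenerate. We first invert $L$ at the weights that
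the maximum principle reaches directly, and then gain one power of $\rho$.

\begin{proposition}\label{prop:easy}
If $1<\mu<n-1$, then $L\colon C^{2,\beta}_\mu\to C^{0,\beta}_\mu$ is an
isomorphism.
\end{proposition}

\begin{proof}
Choose a compact interval $[\mu_0,\mu_1]\subset(1,n-1)$ with $\mu$ and $n/2$ in
its interior. Let $\kappa$ be the largest eigenvalue of $2\Rm$, a continuous
function on $M$. By Lemma \ref{lem:freeze} and \eqref{eq:model}, at $\dm$ we have
$\kappa\to2$ and $\rho^{-\nu}\Delta\rho^\nu\to\nu(n-\nu)$. By \eqref{eq:key},
there are therefore a function $\chi\in C_c^\infty(M)$ and a constant $c>0$ with
\begin{equation}\label{eq:barrier}
\Delta\rho^\nu+(\chi-\kappa)\rho^\nu\ge c\rho^\nu
\quad\text{on $M$, for }\nu=\mu_0,\mu,\mu_1 .
\end{equation}

We claim that $L+\chi\colon C^{2,\beta}_\nu\to C^{0,\beta}_\nu$ is bijective for
$\nu=\mu$ and $\nu=\mu_1$. If $k$ is in the kernel, then $|k|/\rho^{\mu_0}$ tends
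to zero at $\dm$, so $k=0$ by \eqref{eq:barrier} and Lemma \ref{lem:max}. To
solve $(L+\chi)k=f$, consider the Dirichlet problem with zero boundary values on
the compact domain $\{\rho\ge\eps\}$. By Schauder theory for systems
\cite[Chapter 6]{Morrey}, this problem is Fredholm of index zero from
$C^{2,\beta}$ to $C^{0,\beta}$. By Lemma \ref{lem:max}, any solution $k_\eps$
satisfies
\[
|k_\eps|\le c^{-1}\rho^\nu\sup\rho^{-\nu}|f|.
\]
So the problem has trivial kernel, and hence is solvable. By interior
estimates, a sequence of the $k_\eps$ with $\eps\to0$ converges locally in $C^2$
to a solution on $M$ with the same bound. This solution lies in
$C^{2,\beta}_\nu$ by \eqref{eq:schauder}, which proves the claim.

Multiplication by $\chi$ is compact from $C^{2,\beta}_\mu$ to $C^{0,\beta}_\mu$.
Thus $L$ is Fredholm of index zero, and it remains to prove injectivity. Suppose
$k\in C^{2,\beta}_\mu$ and $Lk=0$. Then $(L+\chi)k=\chi k\in C^{0,\beta}_{\mu_1}$,
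so the claim gives $k\in C^{2,\beta}_{\mu_1}$. Since $\mu_1>n/2$ and
$dV_h=\rho^{-n-1}dV_{\hb}$, the tensor $u=\rho^{-2}k$ is in $L^2$. The trace of
the equation $Pu=0$ is $(\Delta+2n)\Tr_hu=0$, and $\Tr_hu\to0$ at $\dm$. Hence
$\Tr_hu=0$ by Lemma \ref{lem:max} with $w=1$. Nondegeneracy now gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\mu=s-1$. By Proposition \ref{prop:easy}, $L$ is injective on
$C^{l,\beta}_s\subset C^{2,\beta}_\mu$, and for each $f\in C^{l-2,\beta}_s$ there
is $k\in C^{2,\beta}_\mu$ with $Lk=f$. In view of \eqref{eq:schauder}, it
suffices to show that $|k|=O(\rho^s)$.

Suppose not. For $\eps>0$ put $w_\eps=\rho^\mu(\rho+\eps)$ and
$N_\eps=\sup|k|/w_\eps$. Each $N_\eps$ is finite, and $N_\eps\to\infty$ as
$\eps\to0$. Choose $z_\eps$ with $|k(z_\eps)|\ge\frac12N_\eps w_\eps(z_\eps)$.
Since $|k|/w_\eps\le|k|/\rho^s$, these points leave every compact subset of $M$.
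We may therefore pass to a sequence $\eps\to0$ along which $z_\eps\to p\in\dm$.
In coordinates adapted to $p$, let $\Phi_\eps$ be the M\"obius chart centered at
$z_\eps$, and put
\[
k_\eps=\frac{k\circ\Phi_\eps}{N_\eps w_\eps(z_\eps)},\qquad
f_\eps=\frac{f\circ\Phi_\eps}{N_\eps w_\eps(z_\eps)}.
\]
By \eqref{eq:natural}, $L_{\Phi_\eps^*h}k_\eps=f_\eps$. The matrices
$k_\eps(0,1)$ are bounded away from zero, and with $y_\eps=\rho(z_\eps)$,
\[
|k_\eps|\le Cy^\mu\,\frac{y_\eps y+\eps}{y_\eps+\eps}\le C(y^\mu+y^{\mu+1}).
\]
Since $w_\eps(z_\eps)\ge y_\eps^s$, the $C^{0,\beta}$ norm of $f_\eps$ on any
compact subset of $\Hyp$ is $O(1/N_\eps)$. By Lemma \ref{lem:freeze} and
interior Schauder estimates, a subsequence of the $k_\eps$ converges locally in
$C^2$. The limit is a nonzero solution of $\breve Lk_\infty=0$ on $\Hyp$ with
$|k_\infty|\le C(y^\mu+y^{\mu+1})$. This contradicts Proposition
\ref{prop:liouville}.
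\end{proof}

\section{Einstein Metrics}\label{sec:einstein}

We continue to assume that $h$ is nondegenerate. Let $\delta_g=-\dv_g$, and let
$\delta_g^*$ be the symmetrized covariant derivative on $1$-forms. Following
\cite{Biquard}, for two metrics $g$ and $g_0$ put
\[
Q(g,g_0)=Rc_g+ng+\delta_g^*\omega,\qquad
\omega=\delta_{g_0}g+\tfrac12d\Tr_{g_0}g .
\]
Note that $\omega=0$ when $g=g_0$.

Let $\pi\colon T\Mbar|_{\dm}\to T\dm$ be the $\hb$-orthogonal projection, which
is of class $C^{l,\beta}$. For $\ghat$ near $\hhat$ in $C^{l,\beta}$ and $k$ near
$0$ in $X$, define
\[
\gbar_0=\hb+E_0\big(\pi^*(\ghat-\hhat)\big),\qquad \gbar=\gbar_0+k,\qquad
F(\ghat,k)=\rho^2Q(\rho^{-2}\gbar,\rho^{-2}\gbar_0).
\]
Both $\gbar$ and $\gbar_0$ are $C^{l,\beta}$ metrics on $\Mbar$, equal to
$d\rho^2+\pi^*\ghat$ along $\dm$.

\begin{lemma}\label{lem:F}
The map $F$ is smooth from a neighborhood of $(\hhat,0)$ into $Y$. It satisfies
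$F(\hhat,0)=0$ and $D_kF_{(\hhat,0)}=\frac12L$.
\end{lemma}

\begin{proof}
In a smooth chart of $\Mbar$, the Christoffel symbols of $\rho^{-2}\gbar$ are
those of $\gbar$ plus $\rho^{-1}$ times a polynomial in $\gbar$, $\gbar^{-1}$,
and $d\rho$. The same is true for $\gbar_0$. Consequently
\[
F=F_0+\rho F_1+\rho^2F_2,
\]
where $F_j$ is a polynomial, with smooth coefficients, in $\gbar^{-1}$,
$\gbar_0^{-1}$, and the derivatives of $\gbar$ and $\gbar_0$ of order at most
$j$. A partition of unity makes this decomposition global. H\"older spaces are
Banach algebras, so each $F_j$ is a smooth map into $C^{l-j,\beta}(\Mbar)$.

Let $p\in\dm$, and choose coordinates as in Lemma \ref{lem:freeze} in which
$\gbar(p)=\gbar_0(p)$ is the identity. As $z\to p$, the pullbacks of
$\rho^{-2}\gbar$ and $\rho^{-2}\gbar_0$ by $\Phi_z$ both converge locally in $C^2$
to $\breve g$. Since $Q(\breve g,\breve g)=0$, it follows that $F(z)\to0$, so
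$F_0$ vanishes on $\dm$. Thus $F_0$ is a smooth map into $X\subset Y$, and $F$ is
a smooth map into $Y$.

Finally, $Q(h,h)=0$. The derivative of the Ricci tensor at $h$ in the direction
$u$ is $\frac12\DeltaL u-\delta_h^*(\delta_hu+\frac12d\Tr_hu)$
\cite[Theorem 1.174]{Besse}. The gauge term cancels the second summand, so the
derivative of $Q(\cdot,h)$ at $h$ is $\frac12P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:F}, $L\colon X\to Y$ is bounded, so we need only show that it
is bijective. Read in $\hb$-orthonormal coframes with $0$th element $d\rho$,
formula \eqref{eq:B} defines a nonnegative $C^{l,\beta}$ endomorphism $B$ of
$\Sigma^2\Mbar|_{\dm}$. For $1\le j\le l\le n-1$, the endomorphism
$I_j=j(n-j)+B$ is positive definite, so it acts invertibly on
$C^{l-j,\beta}(\dm)$.

Let $k\in X_j$ with $1\le j\le l$, let $p\in\dm$, and use coordinates adapted to
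$p$. The Taylor polynomial of $k$ of degree $j$ at a boundary point $(x_0,0)$ is
$y^j\sigma_jk(x_0)$. Since $k$ is of class $C^l$ and $l\ge\max(j,2)$, it follows
that $\rho(z)^{-j}\,k\circ\Phi_z\to y^j\sigma_jk(p)$ locally in $C^2$ as $z\to p$.
By \eqref{eq:natural} and Lemmas \ref{lem:freeze} and \ref{lem:ode},
$\rho(z)^{-j}Lk(z)\to I_j\sigma_jk(p)$. Hence
\begin{equation}\label{eq:indicial}
L(X_j)\subset Y_j,\qquad \sigma_jLk=I_j\sigma_jk\quad\text{for }k\in X_j .
\end{equation}

Now $L\colon X_{l+1}\to Y_{l+1}$ is bijective by Theorem \ref{thm:B}, because
$2<l+\beta<n$. We descend on $j$. Suppose $L\colon X_{j+1}\to Y_{j+1}$ is
bijective. If $k\in X_j$ and $Lk=0$, then $\sigma_jk=0$ by \eqref{eq:indicial},
so $k\in X_{j+1}$ by Lemma \ref{lem:leading}, and $k=0$. If $f\in Y_j$, the same
lemma provides $k\in X_j$ with $\sigma_jk=I_j^{-1}\sigma_jf$, and shows that
$f-Lk\in Y_{j+1}=L(X_{j+1})$. So $L\colon X_j\to Y_j$ is bijective. The case
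$j=1$ is the theorem.
\end{proof}

The following standard lemma (cf.\ \cite{GL,Biquard}) removes the gauge term. We
use the weak form of the Bianchi identity so as to cover the case $l=2$.

\begin{lemma}\label{lem:gauge}
Let $g$ and $g_0$ be locally $C^{2,\beta}$ metrics on $M$ with $Q(g,g_0)=0$. If
$Rc_g\le-g$ and $|\omega|_g\to0$ at $\dm$, then $Rc_g=-ng$.
\end{lemma}

\begin{proof}
Put $T=Rc_g+ng=-\delta_g^*\omega$. For every smooth compactly supported
$1$-form $\xi$,
\[
\int_M\big\langle T-\tfrac12(\Tr_gT)g,\;\delta_g^*\xi\big\rangle\,dV_g=0 .
\]
For smooth $g$ this is the contracted Bianchi identity, and the general case
follows by local $C^2$ approximation. Substituting $T=-\delta_g^*\omega$ and
commuting two derivatives of $\xi$, we get
\begin{align*}
0&=\int_M\big(\langle\nabla\omega,\nabla\xi\rangle+\omega_{i;j}\xi^{j;i}
-\dv\omega\,\dv\xi\big)\,dV_g\\
&=\int_M\big(\langle\nabla\omega,\nabla\xi\rangle-Rc_g(\omega,\xi)\big)\,dV_g .
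\end{align*}
So the $C^{1,\beta}$ form $\omega$ is a weak solution of
$(\nabla^*\nabla-Rc_g)\omega=0$, and it is $C^2$ by elliptic regularity. Lemma
\ref{lem:max} with $v=w=1$ gives $\omega=0$, and thus $T=0$.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem \ref{thm:A}]
By Lemma \ref{lem:F}, Theorem \ref{thm:C}, and the implicit function theorem,
for each $\ghat$ close to $\hhat$ in $C^{l,\beta}$ there is $k\in X$ with
$F(\ghat,k)=0$, and $k\to0$ as $\ghat\to\hhat$. The metric $g=\rho^{-2}\gbar$ is
conformally compact of class $C^{l,\beta}$, and its conformal infinity is
$[\ghat]$.

The components of $\rho^2Rc_g$ are polynomials, with smooth coefficients, in
$\gbar^{-1}$ and the derivatives of $\gbar$ of order at most two. As $\gbar$ is
close to $\hb$ in $C^2(\Mbar)$, we have $Rc_g\le-g$. Also, $\omega$ is linear in
$g-\rho^{-2}\gbar_0=\rho^{-2}k$, and
$|\omega|_g\le C(|k|+\rho|\partial k|)=O(\rho)$. By Lemma \ref{lem:gauge}, $g$
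is Einstein.
\end{proof}

\section{Curvature Conditions}\label{sec:curv}

It remains to deduce nondegeneracy from \eqref{A:neg} or \eqref{A:yam}. In this
section $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and inner product
of $h$. We use two general results.

First, a $C^{2,\beta}$ Einstein metric in dimension at least three is real
analytic in harmonic coordinates \cite{DK}. These coordinates form an analytic
atlas on $M$, which is $C^{3,\beta}$-compatible with the original one. In this
atlas the solutions of the elliptic system $Pu=0$ are analytic
\cite[Chapter 6]{Morrey}.

Second, we need Laplacian comparison for the distance to a boundary
\cite{Kasue}. Let $\Omega$ be a smooth compact Riemannian $(n+1)$-manifold with
$Rc\ge-n$, whose boundary has mean curvature $H\ge n\tanh a$. Here $H$ is the
divergence of the outward unit normal. Then the distance $r$ to
$\partial\Omega$ satisfies, as a distribution in the interior,
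\begin{equation}\label{eq:comparison}
\Delta r\ge n\tanh(a-r).
\end{equation}

The next lemma is due to Lee \cite{Lee95} for $C^{3,\beta}$ compactifications.
We include a proof valid for $C^{2,\beta}$. It follows the approach of Wang
\cite{Wang}, which builds on \cite{WY,CG}.

\begin{lemma}\label{lem:spectrum}
If $[\hhat]$ has nonnegative Yamabe invariant, then
$\|d\phi\|^2\ge\frac{n^2}4\|\phi\|^2$ for every compactly supported Lipschitz
function $\phi$ on $M$.
\end{lemma}

\begin{proof}
By hypothesis, the conformal Laplacian of $\hhat$ is nonnegative on each
component of $\dm$. Its positive first eigenfunctions give
$\psi\in C^{2,\beta}(\dm)$ such that $e^{2\psi}\hhat$ has nonnegative scalar
curvature. Put $t=\rho\,e^{E_0\psi}$. This defining function is $C^{2,\beta}$ on
$\Mbar$ and smooth in $M$, and $h'=t^2h$ is a $C^{2,\beta}$ metric on $\Mbar$
with $|dt|_{h'}=1+O(t)$.

Let $\Sigma_\eps=\{t=\eps\}$. The Gauss equation for $h'$ shows that the scalar
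curvature induced by $h'$ on $\Sigma_\eps$ is continuous up to $\eps=0$. Hence
the scalar curvature $S$ induced by $h$ satisfies $S\ge-o(\eps^2)$. If $A$ and $H$
are the second fundamental form and mean curvature of
$\Sigma_\eps=\partial\{t\ge\eps\}$ with respect to $h$, the Gauss equation for
$h$ gives
\[
S=-n(n-1)+H^2-|A|^2\le\tfrac{n-1}{n}(H^2-n^2).
\]
Since $H=n|dt|_{h'}+O(\eps)$ is positive, we conclude that $H\ge n-o(\eps^2)$.
Therefore $H>n\tanh a_\eps$ for numbers $a_\eps$ with
$a_\eps-\log(1/\eps)\to\infty$. After an arbitrarily small $C^2$ perturbation,
which preserves this inequality, $\Sigma_\eps$ is smooth in the analytic atlas.

Let $r_\eps$ be the $h$-distance to $\Sigma_\eps$. Following gradient lines of
$t$ and using $|dt|_h=t(1+O(t))$, we find $r_\eps\le\log(1/\eps)+C$ on the
support of $\phi$. By \eqref{eq:comparison}, $\Delta r_\eps\ge n-o(1)$ there.
Testing against $\phi^2$ yields
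\[
(n-o(1))\|\phi\|^2\le\big(dr_\eps,d(\phi^2)\big)\le2\|\phi\|\,\|d\phi\|,
\]
and we let $\eps\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Put $K_0=0$ in case \eqref{A:neg} and $K_0=(n^2-8n)/(8n-8)$ in case
\eqref{A:yam}. In both cases $K_0>-1$, because $n^2>8$. Let $K(q)\le K_0$ be
the largest sectional curvature at $q$, and let $u$ be a trace-free $L^2$
solution of $Pu=0$.

Choose smooth compactly supported cutoff functions $0\le\zeta_i\le1$ tending
pointwise to $1$, with $\sup|d\zeta_i|\to0$, and put $u_i=\zeta_iu$. Pairing the
equation with $\zeta_i^2u$ and using the boundedness of the curvature gives
\[
\|\nabla u_i\|^2=2(\Rm u_i,u_i)+\big\||d\zeta_i|u\big\|^2\longrightarrow2(\Rm u,u).
\]
For a compactly supported symmetric tensor $v$, integration by parts and the
Ricci identity give
\[
\|\nabla v\|^2\ge\int_Mv_{ij;k}v^{kj;i}\,dV_h=\|\delta v\|^2+n\|v\|^2+(\Rm v,v).
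\]
Taking $v=u_i$, we obtain $(\Rm u,u)\ge n\|u\|^2$. In case \eqref{A:yam}, Lemma
\ref{lem:spectrum} with $\phi=|u_i|$ and Kato's inequality give
$(\Rm u,u)\ge\frac{n^2}8\|u\|^2$. So in both cases
\begin{equation}\label{eq:lower}
(\Rm u,u)\ge\big(n+(n-1)K_0\big)\|u\|^2 .
\end{equation}

For the opposite bound we use Koiso's argument \cite{Koiso}. At a given point,
diagonalize $u$ in an orthonormal frame, with eigenvalues $\lambda_i$, and write
the sectional curvatures of the frame as $K-a_{ij}$, with $a_{ij}=a_{ji}\ge0$.
The Einstein equation gives $\sum_{j\ne i}a_{ij}=n(K+1)$. Since
$\sum\lambda_i=0$ and $-\lambda_i\lambda_j\le\frac12(\lambda_i^2+\lambda_j^2)$,
\[
\langle\Rm u,u\rangle=\sum_{i\ne j}(K-a_{ij})\lambda_i\lambda_j
\le-K|u|^2+n(K+1)|u|^2=\big(n+(n-1)K\big)|u|^2 .
\]
Comparing with \eqref{eq:lower}, we get $\int_M(K_0-K)|u|^2\,dV_h\le0$. The
integrand is nonnegative, and $K\to-1<K_0$ at $\dm$, so $u$ vanishes near $\dm$.
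As $u$ is analytic and $M$ is connected, $u=0$.
\end{proof}

\end{document}
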